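# Dense Generic Structures in Parameter Space with Prescribed Ratchet Current

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isoperiodic stable structures have been observed numerically in the parameter planes of the dissipative kicked ratchet, where they repeat a few shapes and line up along preferred directions. This work proves that they are dense, for every dissipation parameter $0<\gamma<1$ and all sufficiently strong kicks. Every open set of such parameters contains an asymptotically straight, period-adding sequence of structures that converge, after rescaling, to the universal shrimp. Their current can be prescribed. It can be any rational multiple of $2\pi$ allowed by the balance between force and friction, apart from a margin that stays bounded as the kick grows. For a residual set of parameters, stable orbits with all these currents coexist.

---

A ratchet turns an unbiased force into directed motion, and both the size and the sign of its current depend delicately on the parameters [1]. For the dissipative kicked ratchet [2], Celestino, Manchein, Albuquerque and Beims traced large currents to *isoperiodic stable structures* (ISSs), the parameter regions in which a stable periodic orbit exists [3]. In Ref. [4] they examined the planes of dissipation against kick strength, asymmetry and phase. They found the same shapes in all three, notably the shrimp known from the Hénon map [5], and they found that the structures follow preferred directions. They proposed that this behavior is generic. Apart from some period-one boundaries, their evidence is numerical.

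The rigorous theory of such windows is mostly local. Sinks appear near a homoclinic tangency of a dissipative saddle [6], and tangencies are dense in some nearby open sets, the Newhouse regions [7]. Milnor proposed the composition of two quadratic maps as a model for the shrimp [8] (see also [9]). Berger proved that this model occurs in Hénon-like families with small Jacobian [10]. The closest result to ours is due to Gonchenko, Li and Turaev [11]. They show that a generically unfolded pair of quadratic tangencies is accumulated by shrimps, and they regard it as plausible that Newhouse regions cover all nonhyperbolic chaotic parameters. These results do not locate such regions in the ratchet, nor say which currents the shrimps carry. A global theorem is known for the *area-preserving* standard map, where Duarte found tangencies for a dense set of large parameters [12]. With dissipation the momentum can no longer be reduced modulo $2\pi$, so that construction does not apply as it stands.

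The present work proves a global theorem for the ratchet. Shrimps are dense throughout the strong-kick region, their orientation is explicit, and their current can be chosen in an almost maximal range. No tangency is assumed and the Jacobian need not be small. The proof uses itineraries in the spirit of the anti-integrable limit [13], Shilnikov's boundary-value description of orbits [14], and a variant of Newhouse's idea of interlocking Cantor sets [7,12]. Once two tangencies are available, the limiting shape is that of Refs. [10,11]. It is derived again here because the same estimates give the alignment.

Section I defines the model and states the theorem, and Sec. II proves it. Sections III–V apply it to the planes $(K,\gamma)$, $(a,\gamma)$ and $(\phi,\gamma)$. Section VI discusses the scope of the result.

## I. The Model

Consider the map of the cylinder

$$p_{n+1}=\gamma p_n+Kf(x_n;\nu),\qquad x_{n+1}=x_n+p_{n+1},\qquad 0<\gamma<1. \tag{1}$$

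The force $f$ is a nonconstant real trigonometric polynomial of degree at most $n_f$, with coefficients analytic in the shape parameters $\nu$. The ratchet of Refs. [2–4] has

$$f=\sin x+a\sin(2x+\phi),\qquad \nu=(a,\phi).$$

We use $\lambda=(\ln K,\nu,\gamma)$ as parameter coordinates. Eliminating the momentum gives

$$x_{n+1}+\gamma x_{n-1}=g(x_n),\qquad g(x)=(1+\gamma)x+Kf(x). \tag{2}$$

The current of an orbit is $J=\lim N^{-1}\sum_{n=1}^Np_n$. Averaging Eq. (1) gives $Kf_{\min}\le(1-\gamma)J\le Kf_{\max}$, and a periodic orbit has $J\in2\pi\mathbb Q$. We will realize all values

$$J\in2\pi\mathbb Q,\qquad Kf_{\min}+C_0\le(1-\gamma)J\le Kf_{\max}-C_0, \tag{3}$$

with $C_0$ independent of $K$.

Fix a base point $(\nu_*,\gamma_*)$. A **fold** is a pair $(c,P)$ such that, at the base point,

$$f'(c)=0,\qquad f''(c)\neq0,\qquad f_{\min}<(1-\gamma_*)P<f_{\max}.$$

It stands for a passage near $x=c$ with incoming momentum near $KP$. We attach to it the linear form

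$$\omega=f(c)\,\mathrm d\ln K+\partial_\nu f(c)\cdot\mathrm d\nu+P\,\mathrm d\gamma. \tag{4}$$

The model shapes are given by the polynomials $Q_0(y)=y$ and $Q_j(y)=\mu_j-Q_{j-1}(y)^2$.

**Theorem.** *Let $E$ be a $k$-dimensional linear subspace of parameter directions, $k\ge1$. Take $k$ folds whose forms $\omega_1,\dots,\omega_k$ are linearly independent on $E$, and let $\varepsilon>0$. There are constants $K_0,C_0$ and a neighborhood $\mathcal N$ of $(\nu_*,\gamma_*)$ with the following property.*

*Let $\lambda_0$ have $K\ge K_0$ and $(\nu,\gamma)\in\mathcal N$, and let $J$ satisfy (3) at $\lambda_0$. Then every neighborhood of $\lambda_0$ in $\lambda_0+E$ contains a point $\lambda_\infty$ and a sequence $\lambda_m\to\lambda_\infty$ for which (a)–(d) hold. In them $\chi$ is real with $|\chi|>1$, $q_0$ and $q_1$ are positive integers, and $B:\mathbb R^k\to E$ is a linear isomorphism, all independent of $m$.*

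**(a) Shape.** *For $\lambda=\lambda_m+\chi^{-2m}B\mu$ there are local phase-space coordinates $(y_0,y_1)$ in which iterate number $q_0+mq_1$ of the map (1) converges, as $m\to\infty$, to*

$$(y_0,y_1)\mapsto\big(Q_{k-1}(y_1),\,Q_k(y_1)\big). \tag{5}$$

*The convergence holds with all derivatives on bounded sets of $(y_0,y_1,\mu)$.*

**(b) Current.** *For large $m$, every orbit whose returns stay in a given bounded set of these coordinates has current exactly $J$.*

**(c) Orientation.** *The coordinate $\mu_j$, viewed through $B$ as a linear form on $E$, is a multiple of a form within $\varepsilon$ of $\omega_j$.*

**(d) Alignment.** *$\lambda_m=\lambda_\infty+\chi^{-m}\big(e+o(1)\big)$ for a nonzero vector $e\in E$.*

At $\mu=0$ the map (5) has a fixed point with both eigenvalues zero. Hence each $\lambda_m$, for large $m$, lies inside an ISS with current $J$.

For $k=2$ the limit is the shrimp family $y\mapsto\mu_2-(\mu_1-y^2)^2$. Its fixed points are stable on the set

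$$(\mu_1,\mu_2)=(y_1^2+y_2,\;y_2^2+y_1),\qquad |4y_1y_2|<1.$$

The legs follow the parabolas $\mu_2=\mu_1^2$ and $\mu_1=\mu_2^2$, whose axes are the lines $\mu_j=0$. By (c), these axes point approximately along $\omega_j=0$.

## II. Analytical Construction of the ISSs

We take $\varepsilon$ so small that forms within $\varepsilon$ of the $\omega_j$ remain independent on $E$. The neighborhood $\mathcal N$ has compact closure inside $0<\gamma<1$. The parameter is $\lambda_0$ unless stated otherwise.

### A. Orbits with a given itinerary

Call $z\in\mathbb R$ *regular* if $g$ maps an interval $I_z\ni z$ onto $[g(z)-100,\,g(z)+100]$, with $|g'|\ge1000$ on $I_z$. This property is $2\pi$-periodic, and $I_z\subset[z-0.1,z+0.1]$.

A *chain* is a finite or infinite sequence $(z_i)$ whose interior points are regular and have *defect*

$$|z_{i+1}+\gamma z_{i-1}-g(z_i)|\le50.$$

Prescribe boundary values within $10$ of the end points of the chain, if it has any. The rule

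$$x_i\mapsto(g|_{I_{z_i}})^{-1}(x_{i+1}+\gamma x_{i-1})$$

is then a contraction of $\prod I_{z_i}$ in the sup norm. Its fixed point solves Eq. (2) at all interior sites. We call it the *solution* of the chain.

Suppose that the momenta $z_i-z_{i-1}$ obey a fixed bound. Then the solution extends holomorphically in the boundary values and in $\lambda$ to a complex polydisc *whose radius is independent of the chain and of its length*. This follows from the implicit function theorem in $\ell^\infty$, applied to

$$x_{i+1}-x_i-\gamma(x_i-x_{i-1})-Kf(x_i)=0.$$

Indeed, the linearization is diagonally dominant, with inverse of norm at most $1/998$, and the first and second derivatives of the equation are uniformly bounded. After decreasing the radius, $x_i$ stays in a convex complex neighborhood of $I_{z_i}$, of diameter less than $1$, on which $|\operatorname{Re}g'|\ge500$.

The difference $w$ of two solutions satisfies

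$$w_{i+1}+\gamma w_{i-1}=d_iw_i, \tag{6}$$

where $d_i$ is a secant slope of $g$. A derivative with respect to a boundary value satisfies the same equation with $d_i=g'(x_i)$. Where two solutions lie in the same neighborhood, $|d_i|\ge500$.

**Lemma 1.** *Let $|\gamma|\le1$ and $0<\tau\le1/2$. Suppose that (6) holds with $|d_i|\ge1+1/\tau$ for $1\le i\le N$. Put $\rho_1=d_1$, $\rho_i=d_i-\gamma/\rho_{i-1}$ and $D=\prod_{i=1}^N\rho_i$. Then $|\rho_i|\ge1/\tau$, and:*

*(i) $|w_i|\le\tau^i|w_0|+\tau^{N+1-i}|w_{N+1}|$.*

*(ii) If $w_0=0$, then $w_1=w_{N+1}/D$. If $w_{N+1}=0$, then $w_N=\gamma^Nw_0/D$.*

*(iii) For a second such sequence $d_i'$,*

$$|\rho_i-\rho_i'|\le|d_i-d_i'|+\tau^2|\rho_{i-1}-\rho'_{i-1}|,\qquad \big|\ln|D/D'|\big|\le2\tau\sum_i|d_i-d_i'|.$$

*Proof.* The bound on $\rho_i$ follows by induction. The right side $\varphi_i$ of (i) satisfies $\varphi_{i+1}+\varphi_{i-1}\le|d_i|\varphi_i$. Hence $|w_i|-\varphi_i$ has no positive interior maximum, which proves (i).

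If $w_0=0$, then $w_{i+1}=\rho_iw_i$, giving the first formula in (ii). The number $D$ is a tridiagonal determinant and is unchanged when the order of the $d_i$ is reversed. The second formula is therefore the first one applied to the sequence $\gamma^jw_{N+1-j}$.

For (iii), subtract the two recursions, sum over $i$, and use $|\ln|\rho_i/\rho_i'||\le\tau|\rho_i-\rho_i'|$. ∎

Chains will often be written as *words* $(\ell_i,\theta_i)\in\mathbb Z\times[0,2\pi)$, through

$$z_0=\theta_0,\qquad z_i-z_{i-1}=2\pi\ell_i+\theta_i-\theta_{i-1}.$$

The defect at site $i$ differs by at most $4\pi$ from the *mismatch* $|2\pi(\ell_{i+1}-\gamma\ell_i)-Kf(\theta_i)|$.

### B. A tangency at every parameter

Fix a fold $(c,P)$ with $0\le c<2\pi$. Assume $f''(c)<0$; in the other case, replace maxima by minima below. Choose an interval $U=[c-r_0,c+r_0]$, $r_0<0.1$, on which $f''<0$. Shrink $\mathcal N$ so that this inequality and the opposite signs of $f'$ at the ends of $U$ persist uniformly. In this subsection, constants are uniform on $\mathcal N$ and independent of the large number $K$.

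We first build many possible pasts. Choose $\theta_*\in(0,2\pi)$ with $f'(\theta_*)\ne0$ and with $P_*=f(\theta_*)/(1-\gamma_*)$ close to $P$. Let $V\subset(0,2\pi)$ be an interval of length less than $1$, centered at $\theta_*$, on which $|f'|$ is bounded below. Put

$$\mathcal L=\{\ell\in\mathbb Z:\ |2\pi\ell/K-P_*|\le\eta\}.$$

If $\eta>0$ and $\mathcal N$ are small, then for all $\ell,\ell'\in\mathcal L$ the equation $Kf(\theta)=2\pi(\ell'-\gamma\ell)$ has a solution in the middle half of $V$.

Every sequence $\alpha=(\ell_0,\ell_{-1},\dots)$ in $\mathcal L$ therefore defines a chain ending at $\theta_0=c$, with zero mismatch. We call it a *past*. Its solution with $x_0=s\in U$ lies in translates of $V$ at the negative sites. Write $v_\alpha(s)=x_{-1}$. By Lemma 1(i), $v_\alpha$ depends continuously on $\alpha$ in the compact space $\mathcal L^{\mathbb N}$.

The next lemma says that the past can be adjusted on every small scale.

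**Lemma 2.** *There is $A\ge1$, independent of $K$, such that for every past $\alpha$ and every $0<r\le1/A$ some past $\alpha'$ satisfies*

$$r\le\gamma|v_{\alpha'}(s)-v_\alpha(s)|\le Ar\qquad\text{for all }s\in U.$$

*Proof.* Take integers $n\ge1$ and $1\le\Delta\le\eta K/10$. Change only $\ell_{-n}$, by $\pm\Delta$; at least one sign keeps it in $\mathcal L$. The two solutions lie in the same translate of $V$ at each of the sites $-n,\dots,-1$. Their difference has $w_0=0$ and $5\Delta\le|w_{-n-1}|\le8\Delta$. Lemma 1 applies with $\tau=O(1/K)$ and gives

$$|w_{-1}|=\gamma^n|w_{-n-1}|/|D|.$$

Let $D_n$ be the determinant on the same sites, formed with the slopes $g'(x_i)$ of the solution for $\alpha$ and $s=c$. By Lemma 1(i), the points at which $g'$ is evaluated in $D$ and in $D_n$ differ by at most $\tau^{|i|}+\tau^{i+n}$. Since $g''=O(K)$, Lemma 1(iii) bounds $|\ln|D/D_n||$ by a constant. Thus, up to a bounded factor and uniformly in $s$,

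$$\gamma|w_{-1}|\asymp\Delta\beta_n,\qquad \beta_n=\gamma^{n+1}/|D_n|.$$

Both $\beta_1$ and $\beta_{n+1}/\beta_n$ lie between constant multiples of $1/K$. As $\Delta$ runs up to $\eta K/10$, the numbers $\Delta\beta_n$ therefore come within a bounded factor of $\beta_{n-1}$, or of $1$ when $n=1$. Consecutive values of $\Delta$ have ratio at most $2$, and $\beta_n\to0$. So, for some constant $C$, these numbers meet every interval $[r,Cr]$ with $r\le1/C$. The lemma follows. ∎

Given also a forward chain $c,z_1,z_2,\dots$, let $u(s)=x_1$ for its solution with $x_0=s$. The two half-solutions join into an orbit exactly when

$$\Phi(s;\lambda)=g(s)-u(s)-\gamma v_\alpha(s) \tag{7}$$

vanishes. A double zero of $\Phi$ is a tangency between an unstable and a stable curve.

**Proposition 3.** *For all large $K$ there are a past, a forward chain with defects at most $3$ and momenta $O(K)$, and a point $s\in U$, such that at $\lambda_0$*

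$$\Phi=\partial_s\Phi=0,\qquad\partial_s^2\Phi\ne0,\qquad|K^{-1}\partial_\lambda\Phi-\omega|<\varepsilon. \tag{8}$$

*Proof.* Put $h=(4A)^{-2n_f-4}$. Choose $\delta>0$ so that every component of $\{|f'|<\delta\}$ is shorter than $h$, for all shapes in $\mathcal N$. This is possible by compactness, because $f'$ vanishes on no interval. There are at most $2n_f$ such components per period.

Call $z$ *good* if $|f'(z)|\ge\delta$. For large $K$, good points are regular and $|g'|\ge K\delta/2$ on $I_z$.

We construct good points $z_1,z_2,\dots$ one at a time, starting from $z_0=c$. Suppose that $z_1,\dots,z_N$ have been chosen, $N\ge1$, and put $y=g(z_N)-\gamma z_{N-1}$. For $|t-y|\le10$, let $u_N(s,t)=x_1$ for the solution of the chain $(z_0,\dots,z_N,y)$ with boundary values $s,t$. Put $u_0(s,t)=t$, and define

$$T_N(\alpha,t)=\max_{s\in U}\big[g(s)-\gamma v_\alpha(s)-u_N(s,t)\big].$$

The inductive claim is that there are a past $\alpha_N$ and a good point $z_{N+1}$ with

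$$T_N(\alpha_N,z_{N+1})=0,\qquad |z_{N+1}-y|\le3\ \text{ if }N\ge1.$$

*Step 1: monotonicity.* By Lemma 1(ii), $\partial_tu_N=1/D$. Here $\tau=O(1/(K\delta))$. When $(s,t)$ varies, the interior points move by $O(\tau)$ in total, by Lemma 1(i). So $\ln|D|$ varies by $O(1/(K\delta^2))$, by Lemma 1(iii). For large $K$ there is thus a number $b=b_N\le1$ with

$$b\le|\partial_tu_N|\le2b,$$

and the sign of this derivative is constant. Consequently $T_N(\alpha,\cdot)$ is monotone, with difference quotients of modulus between $b$ and $2b$.

*Step 2: a zero exists.* For $N=0$ this is immediate for any past $\alpha$. For $N\ge1$ take $\alpha=\alpha_{N-1}$. At $t=y\pm2$,

$$g(x_N)-g(z_N)=\pm2+\gamma(x_{N-1}-z_{N-1}).$$

Hence $x_N-z_N$ has opposite signs for the two values of $t$, and these signs do not depend on $s$. Now $u_N(s,t)=u_{N-1}(s,x_N)$ and $T_{N-1}(\alpha,z_N)=0$. By the monotonicity of $u_{N-1}$, the numbers $T_N(\alpha,y\pm2)$ have opposite signs. There is therefore a zero $t_0$ with $|t_0-y|<2$.

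*Step 3: the zero can be made good.* For $1\le i\le2n_f+2$ put $h_i=2h(4A)^i$. Apply Lemma 2 with $r=bh_i$ to get a past $\alpha^{(i)}$. The difference $v_{\alpha^{(i)}}-v_\alpha$ has constant sign on $U$, so

$$bh_i\le|T_N(\alpha^{(i)},t_0)|\le Abh_i.$$

By Step 1, $T_N(\alpha^{(i)},\cdot)$ has a zero $t_i$ with

$$h_i/2\le|t_i-t_0|\le Ah_i\le1/8.$$

Since $h_{i+1}/2-Ah_i>h$, these $2n_f+2$ zeros are more than $h$ apart from one another. They lie in an interval that meets at most $2n_f+1$ components of $\{|f'|<\delta\}$. One of them is therefore good. Take it as $z_{N+1}$, and take its past as $\alpha_N$. This closes the induction.

*Step 4: the limit.* A subsequence of $\alpha_N$ converges to a past $\alpha$. By Lemma 1(i), $u_N(\cdot,z_{N+1})\to u$ uniformly. Hence $\max_U\Phi=0$.

The relation $T_0=0$ gives $z_1-z_0=O(K)$. Also

$$|z_{i+1}-z_i|\le\gamma|z_i-z_{i-1}|+K\max|f|+3,$$

so all momenta are $O(K)$.

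Along both half-solutions, $|g'|$ is at least a constant times $K$. Differentiating Eq. (2) and using diagonal dominance gives

$$\partial_sx_i=O(K^{-1}),\qquad\partial_s^2x_i=O(K^{-2}),\qquad\partial_\lambda x_i=O(1)\qquad(i\neq0).$$

Thus $\partial_s\Phi=Kf'+O(1)$ and $\partial_s^2\Phi=Kf''+O(1)$. The maximum is interior and nondegenerate, and it is attained where $f'(s)=O(1/K)$. Finally,

$$\partial_\lambda\Phi=Kf(s)\,\mathrm d\ln K+K\partial_\nu f(s)\cdot\mathrm d\nu+(s-v_\alpha(s))\,\mathrm d\gamma+O(1),$$

and $s-v_\alpha(s)=2\pi\ell_0+O(1)$. This gives the last condition in (8), provided $|P_*-P|$, $\eta$ and $\mathcal N$ were chosen small and $K$ is large. ∎

### C. Prescribing the current

Define a directed graph on $\mathbb Z$ by drawing an edge $\ell\to\ell'$ when

$$2\pi(\ell'-\gamma\ell)=Kf(\theta)\quad\text{for some regular }\theta\in[0,2\pi).$$

Fix one such $\theta$ for each edge. A path then defines a word with zero mismatch.

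Write $J=2\pi L/q$ in lowest terms, with $q\ge1$. The *excess* of a finite word is $\sum_i(q\ell_i-L)$. A periodically repeated word of zero excess has current $J$. Put

$$\ell^-=\frac{Kf_{\min}}{2\pi(1-\gamma)},\qquad\ell^+=\frac{Kf_{\max}}{2\pi(1-\gamma)},\qquad\mathcal M=\mathbb Z\cap[\ell^-+C_1,\ \ell^+-C_1].$$

**Lemma 4.** *There are $C_1,C_0$, independent of $K$, such that the following holds for large $K$ and every $J$ satisfying (3). Any $\ell\in\mathbb Z$ can be joined to any $\ell'\in\mathcal M$ by a nonempty path with any prescribed integer excess.*

*Proof.* The set $Z=\{K|f'|<2000\}$ consists of at most $2n_f$ arcs of the circle. Its image $Kf(Z)$ has length at most $4000\pi$.

If $Kf(\theta)$ is more than $200$ away from this image, then $\theta$ is regular. Indeed, on the interval about $\theta$ where $|Kf-Kf(\theta)|\le200$, the function $Kf$ is monotone with slope at least $2000$ in modulus. Adding $(1+\gamma)x$ leaves the required slope and range.

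It follows that there is a constant $n_*$ with this property. An arithmetic progression of step $2\pi$, $2\pi\gamma$ or $2\pi(1-\gamma)$ has at most $n_*$ terms in $[Kf_{\min},Kf_{\max}]$ that are not values of $Kf$ at regular points. So, with at most $n_*$ exceptions in each case:

- the successors of $\ell$ are the integers in $[\gamma\ell+(1-\gamma)\ell^-,\ \gamma\ell+(1-\gamma)\ell^+]$;
- the predecessors of $\ell'$ are the integers in $[\ell'-(\gamma^{-1}-1)(\ell^+-\ell'),\ \ell'+(\gamma^{-1}-1)(\ell'-\ell^-)]$;
- every integer in $[\ell^-,\ell^+]$ has a loop $\ell\to\ell$.

Let $\bar\ell=(\ell^-+\ell^+)/2$. Every $\ell$ has a successor within $\gamma|\ell-\bar\ell|+n_*+1$ of $\bar\ell$. Going forward, we thus reach a bounded neighborhood of $\bar\ell$.

Choose $C_1$ with $(\gamma^{-1}-1)C_1\ge n_*+2$. Every $\ell'\in\mathcal M$ then has a predecessor on each side of it, within distance $n_*+1$. Going backward from $\ell'$, we also reach a bounded neighborhood of $\bar\ell$.

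Two integers in these neighborhoods are joined in two steps, because the relevant successor and predecessor intervals overlap in a length proportional to $K$. This proves that a path from $\ell$ to $\ell'$ exists.

Take $C_0=2\pi(C_1+n_*+2)$. By (3), $\mathcal M$ contains a loop vertex above $L/q$ and one below it. It also contains two consecutive loop vertices $\ell_*,\ell_*+1$. Route the path through these four vertices.

The excesses of their loops include both signs. Their greatest common divisor is $1$, because it divides both $q$ and $q\ell_*-L$. Their nonnegative integer combinations therefore give all of $\mathbb Z$. Repeating the loops suitably produces any excess. ∎

Fix $\ell_\flat\in\mathcal M$ and a closed path $W$ of zero excess based at $\ell_\flat$. The solution of the word $\cdots WWW\cdots$ is a periodic orbit $O$ with current $J$.

Apply Proposition 3 to each of the $k$ folds, obtaining functions $\Phi_j$ and points $s_j$. For the $j$th fold, keep the sites $|i|\le n$ of its word. Precede them by a path from $\ell_\flat$ to $\ell_{-n}$, which is possible because $\mathcal L\subset\mathcal M$ for large $K$. Follow them by a path from $\ell_{n+1}$ back to $\ell_\flat$. By Lemma 4, the resulting block $H_j$ can be given zero excess.

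Away from the fold, the word $\cdots WWH_jWW\cdots$ has regular sites and defects at most $3+8\pi<50$. Its momenta are bounded independently of $n$, since every edge satisfies $|\ell'|\le\gamma|\ell|+O(K)$. Let $\Phi_j^{(n)}$ be its function (7). By Lemma 1(i), $\Phi_j^{(n)}\to\Phi_j$ uniformly on a fixed complex polydisc.

Consider the $2k$ equations

$$\Phi_j=\partial_s\Phi_j=0,\qquad j=1,\dots,k, \tag{9}$$

in the unknowns $s_1,\dots,s_k$ and $\lambda\in\lambda_0+E$. At the known solution, their Jacobian determinant is

$$\pm\prod_j\partial_s^2\Phi_j\cdot\det\big(\partial_\lambda\Phi_j|_E\big),$$

which is nonzero by (8). For large $n$, the same system with $\Phi_j^{(n)}$ therefore has a nondegenerate real solution $(\hat s,\lambda_\infty)$. It is as close as we wish to the original one, and the strict conditions in (8) still hold there.

Fix such an $n$ and drop it from the notation. At $\lambda_\infty$, the orbit $O$ has $k$ independently unfolded quadratic homoclinic tangencies.

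### D. Shape and alignment

Consider the cyclic word

$$H_1W^mH_2W^m\cdots H_kW^m.$$

It has zero excess and length $q_0+mq_1$, where $q_0=\sum_j|H_j|$ and $q_1=k|W|$. Fold indices are now taken modulo $k$.

The stretch from fold $j$ to fold $j+1$ is a chain. Let $u_j^m(s,t)$ and $v_j^m(s,t)$ be the first and last interior points of its solution with boundary values $s,t$. Each is measured, like the adjacent boundary value, in the cell of the adjacent fold.

Positions $s_j$ at successive folds belong to one orbit following this word exactly when

$$\Psi_j^m:=g(s_j)-u_j^m(s_j,s_{j+1})-\gamma v_{j-1}^m(s_{j-1},s_j)=0. \tag{10}$$

We regard $\Psi_j^m$ as a function of three independent positions and of $\lambda$. From now on take $\tau=1/2$. Lemma 1(i) gives

$$\Psi_j^m-\Phi_j(s_j;\lambda)=O(\tau^m)$$

on a fixed polydisc. Let $\partial_2$ denote the derivative in the middle position. By the nondegeneracy of (9), the system

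$$\Psi_j^m=\partial_2\Psi_j^m=0,\qquad s_{j+k}=s_j,$$

has a real solution $(s^m,\lambda_m)=(\hat s,\lambda_\infty)+O(\tau^m)$. We call it the *center*.

**The determinants.** Along $O$, the recursion $\rho_i=d_i-\gamma/\rho_{i-1}$ is a contraction and has a periodic solution $\rho_i^o$. Its product $\chi(\lambda)$ over one copy of $W$ is the unstable multiplier of $O$. Put $\chi=\chi(\lambda_\infty)$. Since $\lambda_m-\lambda_\infty=O(\tau^m)$, we have $\chi(\lambda_m)^m/\chi^m\to1$.

Work at $\lambda=\lambda_m$. We need three determinants for each stretch:

1. that of the whole stretch, with the tangent slopes of its solution;
2. that of the part before the last site of $W^m$, with the secant slopes between this solution and the forward half-solution of fold $j$;
3. that of the part after the first site of $W^m$, with the secant slopes between this solution and the backward half-solution of fold $j+1$.

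In each case, Lemma 1(i) shows that the slopes on $W^m$ differ from those of $O$ by $O(\tau^l)$, where $l$ is the distance to the nearer end of $W^m$. Lemma 1(iii) gives the same bound for $\rho_i-\rho_i^o$. Only boundedly many sites lie outside $W^m$. Hence $|D|$ lies between constant multiples of $|\chi|^m$, uniformly for complex boundary values in the polydisc.

At the center, the slopes converge at every fixed distance from either end as $m\to\infty$. By Lemma 1(iii), so do the $\rho_i$. Dominated convergence in the product $\prod\rho_i/\rho_i^o$ shows that $D/\chi^m$ has a nonzero limit.

Apply Lemma 1(ii) with the first determinant. At the center,

$$\partial_tu_j^m=\chi^{-m}\big(\xi_j+o(1)\big),\quad \xi_j\ne0,\qquad\partial_sv_j^m=O(\gamma^m|\chi|^{-m}). \tag{11}$$

Apply it next with the other two determinants. At $\lambda_m$,

$$\Psi_j^m-\Phi_j=O(|\chi|^{-m})\ \text{ on the polydisc of positions},$$

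$$\Psi_j^m-\Phi_j=-\chi^{-m}\big(\zeta_j+o(1)\big)\ \text{ at the center}. \tag{12}$$

Only the $u$ term contributes to $\zeta_j$, since the $v$ term carries an extra factor $O(\gamma^m)$.

The number $\zeta_j$ is nonzero. Up to a nonzero factor, it is the difference between $O$ and the backward half-solution of fold $j+1$, taken at the last site before $H_{j+1}$. Suppose that this difference vanished. Lemma 1(i) would make the two solutions agree at all earlier sites, and Eq. (2) would then make them agree up to the fold. This is impossible. Along $O$ we have $|g'|\ge500$, whereas $\partial_s\Phi_{j+1}=0$ gives $|g'(\hat s_{j+1})|\le2\tau$.

**Alignment.** Let $S_j(\lambda)$ be the critical value of $\Phi_j(\cdot\,;\lambda)$ near $\hat s_j$. Then $S_j(\lambda_\infty)=0$, and its differential there is $\mathrm dS_j=\partial_\lambda\Phi_j$. So $S=(S_1,\dots,S_k)$ is a local diffeomorphism on $\lambda_0+E$.

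By (12) and Cauchy's estimate, $\partial_s\Phi_j=O(|\chi|^{-m})$ at the center. Therefore

$$S_j(\lambda_m)=\Phi_j(s_j^m;\lambda_m)+O(\chi^{-2m})=\chi^{-m}\big(\zeta_j+o(1)\big).$$

Inverting $S$ proves (d), with $e=(\mathrm dS)^{-1}\zeta\ne0$.

**Shape.** Put $\kappa_j=-\frac12\partial_s^2\Phi_j(\hat s_j;\lambda_\infty)\neq0$. Choose nonzero real numbers $\sigma_j$ satisfying

$$\kappa_j\sigma_j^2=\xi_j\sigma_{j+1},\qquad\sigma_{j+k}=\sigma_j.$$

These equations fix the signs. For the numbers $\ln|\sigma_j|$ they form a linear system with determinant $2^k-1$, so a solution exists.

Define $B$ by $\mathrm dS_j(B\mu)=\kappa_j\sigma_j^2\mu_j$. Together with (8), this proves (c). Substitute

$$s_j=s_j^m+\chi^{-m}\sigma_jy_j,\qquad\lambda=\lambda_m+\chi^{-2m}B\mu$$

into Eq. (10), and expand about the center.

The constant term and the term linear in $y_j$ vanish. The terms linear in $y_{j\pm1}$ are given by (11). The derivative in $\lambda$ and the second derivatives in the positions converge to those of $\Phi_j$, which does not depend on $s_{j\pm1}$. All other terms are $O(|\chi|^{-3m})$. Thus

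$$\frac{\chi^{2m}\Psi_j^m}{\kappa_j\sigma_j^2}\longrightarrow\mu_j-y_j^2-y_{j+1}$$

uniformly on bounded complex sets. By Rouché's theorem, Eq. (10) has the holomorphic solution

$$y_{j+1}=\mu_j-y_j^2+o(1). \tag{13}$$

Cauchy's estimates give convergence of all derivatives.

Assign to $(y_0,y_1)$ the phase point

$$(x,p)=\big(s_1,\ s_1-v_k^m(s_0,s_1)\big).$$

This is a coordinate chart, because $\partial_sv_k^m=\gamma^N/D\ne0$, where $N$ is the number of interior sites of the stretch. In this chart, iterate number $q_0+mq_1$ is $(y_0,y_1)\mapsto(y_k,y_{k+1})$. Applying (13) $k$ times proves (a).

During each return the orbit follows the cyclic word once. The word has zero excess, so the orbit advances by $(q_0+mq_1)J$ plus the change of its position within the chart. These changes telescope, which proves (b) and completes the proof of the theorem. ∎

The sinks obtained near $\mu=0$ have minimal period at least $m|W|$, since they meet the set $|g'|<500$ only at the folds. Every orbit in their basins has current $J$.

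## III. Parameter Space $(K,\gamma)$

From here on, $f=\sin x+a\sin(2x+\phi)$. Its derivative has at most four zeros per period, counted with multiplicity. A degenerate extremum accounts for at least three of them, so the global maximum and minimum cannot both be degenerate. Since $f$ has zero mean, there is always a nondegenerate critical point $c$ with $f(c)\ne0$.

Take two folds $(c,P_1)$ and $(c,P_2)$ with $P_1\ne P_2$. On the plane $(\ln K,\gamma)$, their forms have determinant $f(c)(P_2-P_1)\ne0$. The theorem therefore applies at every base point. Covering a compact set of base points by finitely many neighborhoods $\mathcal N$ gives the following statement.

**Corollary 5.** *Fix any $(a,\phi)$ and $0<\gamma_1<\gamma_2<1$. There are $K_0,C_0$ such that, for every $J\in2\pi\mathbb Q$, every open subset of*

$$\{K>K_0,\ \gamma_1<\gamma<\gamma_2\}$$

*on which (3) holds contains a sequence of shrimps with current $J$ and properties (a)–(d).*

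The axes of these shrimps lie approximately along

$$f(c)\,\mathrm dK+KP_j\,\mathrm d\gamma=0.$$

For $KP_j=2\pi L$, this is the direction of the period-one boundaries $2\pi L(1-\gamma)=Kf(c)$ computed in Ref. [4]. The same rule thus orients structures of arbitrarily high period, with $2\pi L$ replaced by the momentum at which the orbit enters the fold.

**Corollary 6.** *Fix any $(a,\phi)$ and $0<\gamma<1$. For a residual set of $K>K_0$, every $J\in2\pi\mathbb Q$ satisfying the inequalities (3) strictly is the current of infinitely many coexisting sinks.*

*Proof.* Use the theorem with $k=1$ along the $K$ axis, where $\omega=f(c)\,\mathrm d\ln K\ne0$. Let $\Omega_J$ be the open set of $K>K_0$ on which the strict inequalities hold. Let $G_{J,N}$ be the set on which there is a hyperbolic sink of current $J$ and period greater than $N$.

The set $G_{J,N}$ is open, and by the theorem it is dense in $\Omega_J$. Its union with the exterior of $\Omega_J$ is open and dense. Intersect these unions over the countably many pairs $(J,N)$. ∎

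No periodic orbit can have a current outside $2\pi\mathbb Q$ or beyond the force-balance bounds. Corollary 6 therefore gives the complete set of currents of periodic sinks, except in two end intervals of bounded length. The full range has length proportional to $K$. In particular, nearly maximal stable currents in both directions coexist.

## IV. Parameter Space $(a,\gamma)$

On this plane,

$$\omega=\sin(2c+\phi)\,\mathrm da+P\,\mathrm d\gamma.$$

Two folds with the same $c$ and different $P$ are independent whenever $\sin(2c+\phi)\ne0$.

At the phase $\phi=\pi/2$ used in Ref. [4], the points $c=\pm\pi/2$ are critical and have $\sin(2c+\phi)=-1$. Their second derivatives are $4a\mp1$, so at least one of them is nondegenerate for every $a$.

The condition also holds for every $\phi$ when $|a|>1/2$. Otherwise the critical-point equation

$$\cos c+2a\cos(2c+\phi)=0 \tag{14}$$

would give $|\cos c|=2|a|>1$.

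In either case, take a compact rectangle of admissible $(a,\gamma)$ with $0<\gamma<1$, and fix any sufficiently large $K$. Shrimps with current $J$ are dense in the part of the rectangle where (3) holds strictly. The proof of Corollary 6 gives the coexistence of all these currents on a residual subset of the rectangle.

## V. Parameter Space $(\phi,\gamma)$

Equation (14) gives $\partial_\phi f(c)=-\frac12\cos c$, so that

$$\omega=-\tfrac12\cos c\;\mathrm d\phi+P\,\mathrm d\gamma.$$

We need a nondegenerate critical point with $\cos c\ne0$. Let $|a|>1/4$, which includes the value $a=1/2$ of Ref. [4].

If $\cos\phi\ne0$, then $f'(\pm\pi/2)=-2a\cos\phi\ne0$, and any nondegenerate critical point will do. If $\cos\phi=0$, then $f'=\cos x\,(1\mp4a\sin x)$, and the second factor has simple zeros with $\cos x\ne0$.

The density and coexistence statements therefore hold on the whole strip $0\le\phi\le2\pi$, $\gamma_1\le\gamma\le\gamma_2$, for every sufficiently large fixed $K$.

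## VI. Conclusions

Reference [4] proposed that ratchet ISSs have generic shapes, follow preferred directions and support large currents. For strong kicks, the theorem gives each of these statements a precise form in all three parameter planes. The universal shrimp occurs in every open set. Its axes are determined by Eq. (4), and its copies accumulate along straight lines, with sizes proportional to the square of their distance from the accumulation point. Its current can take any value in (3).

In particular, the strong-kick parameters without a periodic sink form a nowhere dense set. For $a=0$, the result also gives a dissipative counterpart of Duarte's theorem for the standard map.

The result has two limits. First, $K_0$ is not computed, and it is not claimed to be uniform as $\gamma\to0$ or $\gamma\to1$. Nothing is asserted at the value $K=6.5$ used in the figures of Ref. [4]. Second, the currents are those of stable orbits and of their open basins. Both the basins and the parameter windows may be very small. The theorem therefore does not determine the current averaged over an ensemble of initial conditions, or the area occupied by the ISSs. These are the quantities needed to decide how much of the dense family can be seen in an experiment.
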